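\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Factorisation and its Breakdown in Multiparton Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how multiple gluon exchange webs depend on the cusp angles, at all loop orders. Every such web is shown to factorise across the bridges of its graph. We prove the factorisation, alphabet and basis conjectures of Gardi and of Falcioni et al.\ for all trees and odd cycles. In general all three conjectures are false: a four-loop web contains polylogarithms of a product of four cusp variables, which we give in closed form. Among webs with at most one gluon between any two lines, only trees and odd cycles factorise.
\end{abstract}

\section{Introduction}

Soft gluons generate infrared singularities and large logarithms at every order in QCD perturbation theory. These effects are described by correlators of Wilson lines, and can be resummed because the correlators exponentiate. For two lines, the exponent is a sum of irreducible diagrams called {\it webs}~\cite{two}. For more lines, a web is a set of diagrams that differ only in the order of the attachments along each line~\cite{GLSW,MSS}. It enters the exponent as
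\begin{equation}
W=\sum_{D,D'}{\cal F}_D\,R_{DD'}\,C_{D'},
\label{web}
\end{equation}
where ${\cal F}$ and $C$ are kinematic and colour factors, and $R$ is the {\it web mixing matrix}. Ref.~\cite{White} presents this structure, together with the idempotence and zero row sums of $R$~\cite{GW}, and sets the goal of drawing general physical results from it.

The matrix $R$ is now well understood. It selects connected colour factors~\cite{NAET}, and has been found explicitly for infinite families of webs~\cite{posets}. Guo and Kim~\cite{GK} have recently given a basis for its rows and proved the weighted column sum rule of ref.~\cite{GSW}, which governs the cancellation of the {\it leading} pole of $W$. The soft anomalous dimension $\Gamma$, however, is determined by the {\it simple} pole of $W$ combined with commutators of lower-order webs. Far less is known about this combination, which is called a {\it subtracted web}.

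We consider {\it multiple gluon exchange webs} (MGEWs) in Feynman gauge, in which each gluon runs directly between two different non-lightlike lines. To a pair of lines with cusp angle $\phi$ we assign the variable $\alpha=e^{i\phi}$. Gardi conjectured that every subtracted MGEW is a sum of products of polylogarithms of single angles ({\it factorisation}), with symbol letters $\alpha$ and $1-\alpha^2$ ({\it alphabet})~\cite{Gardi}. Falcioni, Gardi, Harley, Magnea and White conjectured that an explicit family of functions $M_{k,l,n}(\alpha)$ suffices ({\it basis})~\cite{FGHMW}. These statements have been verified through three loops and in two four-loop examples~\cite{FGHMW,Harley}, and the factorised forms enter current three-loop calculations~\cite{recent}. To our knowledge, the following questions have remained open:
\begin{enumerate}
\item {\it Do the three conjectures hold at all orders?}
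\item {\it If not, which webs factorise, and what is the correct general statement?}
\end{enumerate}

To state the answers, describe a web by a connected graph $G$, with a vertex for each line and an edge for each of its $n$ gluons. A {\it bridge} is an edge whose removal disconnects $G$. A {\it cluster} is a connected component, other than a single vertex, of what remains when all bridges are removed. We treat the angles as independent variables, and say that a function {\it factorises} if it is a finite sum of products of arbitrary functions of one angle. A subtracted web factorises if the coefficient of every $C_D$ does. Equivalently, the coefficient of every exponentiated colour factor obtained by diagonalising $R$ does. We prove three results.

\medskip\noindent{\bf I.} {\it Every subtracted MGEW is a finite sum of products, with one factor for each cluster and one for each bridge. A cluster factor depends only on the angles in that cluster, and a bridge factor is $\cot\phi\,M_{k,l,0}(\alpha)$. In particular, all three conjectures hold for every tree.}

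\medskip\noindent{\bf II.} {\it For a cycle of $n\geq3$ gluons, the conjectures hold if $n$ is odd. If $n$ is even, factorisation fails, even after the colour factors are evaluated in any simple gauge group and any nontrivial representations. The four-loop $(2,2,2,2)$ web violates all three conjectures.}

\medskip\noindent{\bf III.} {\it If no two lines exchange more than one gluon, the subtracted web factorises if and only if $G$ is a tree or an odd cycle.}

\medskip
The idea is to renormalise each web before integrating over the shapes of its gluons. The result is then piecewise polynomial in the shape parameters, and the polynomial can change only when the offsets between gluon endpoints add up to zero around a closed path in $G$.

\section{Renormalising webs before integration}
\label{sec:ren}

We work in $d=4-2\epsilon$ and at real angles $0<\phi<\pi$. Other kinematic regions follow by analytic continuation, which preserves factorisation. With the exponential infrared regulator of refs.~\cite{GSW,Gardi}, a gluon whose ends lie at rescaled distances $s$ and $t$ from the hard vertex has weight
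\begin{equation}
g\,\frac{2\cos\phi\;ds\,dt\;e^{-s-t}}{(s^2+t^2+2st\cos\phi)^{1-\epsilon}},
\qquad g=\frac{\alpha_s}{2\pi}\,e^{\lambda},\quad \lambda={\cal O}(\epsilon).
\label{prop}
\end{equation}
Logarithmic distances are the natural variables, as in radial quantisation~\cite{radial}. Put $\eta=2\epsilon$ and
\begin{equation}
\log s=u-h+\tfrac12y,\qquad \log t=u-h-\tfrac12y,\qquad
h=\tfrac12\log(2\cosh y+2\cos\phi).
\label{coords}
\end{equation}
The weight (\ref{prop}) becomes
\begin{equation}
g\cot\phi\;d\nu(y)\,e^{\eta u}du\int_0^\infty d\Lambda\,e^{-\Lambda}\,\theta(b-u),
\qquad d\nu=\frac{\sin\phi\;dy}{\cosh y+\cos\phi},
\label{measure}
\end{equation}
where $b=\log\Lambda+h-\log(2\cosh\frac y2)$.

The basis functions of ref.~\cite{FGHMW} that we need are
\begin{equation}
M_{k,l,0}(\alpha)=i\int d\nu\,(2h-y)^k\,y^l .
\label{M}
\end{equation}
They span the integrals of all polynomials in $y$ and $h$. With $v=\alpha e^y$ one has $d\nu\propto d\log[(v+\alpha^2)/(v+1)]$, while $y$ and $h$ are linear in the logarithms of $\alpha$, $v$, $v+1$ and $v+\alpha^2$. Thus (\ref{M}) is a polylogarithm with letters $\alpha$ and $1-\alpha^2$.

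Label the gluons of $G$, and consider formal linear combinations of diagrams built from subsets $H$ of them. The product $DD'$ places $D$ outside $D'$ on every line, and is zero if the two diagrams share a gluon. Colour factors respect this product. We write $t_e$ for the diagram with the single gluon $e$, $X_H$ for the part of $X$ with gluon set $H$, and $N$ for the operator that counts gluons.

We first integrate over the $u_e$ only, regarding $y_e,h_e,b_e$ as independent real {\it parameters}:
\begin{equation}
S=\sum_H\int\prod_{e\in H}\Big[du_e\,e^{\eta u_e}\,\theta(b_e-u_e)\Big]\,D_H(u).
\label{S}
\end{equation}
Here $D_H(u)$ is the diagram defined by the positions (\ref{coords}), and $S_\emptyset=1$. Let $\langle\cdot\rangle$ restore the values of $h_e$ and $b_e$, and integrate with $d\nu_e\,e^{-\Lambda_e}d\Lambda_e$ for each gluon present. This operation respects products. The web (\ref{web}) is then $(\log\langle S\rangle)_G$ times $\prod_eg\cot\phi_e$, divided by the usual symmetry factor if there are identical gluons.

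There is a unique decomposition $S=FP$ in which $F$ is regular at $\eta=0$ and $P-1$ contains only poles (cf.\ ref.~\cite{CK}). It is found recursively from
\begin{equation}
F_H+P_H=S_H-\sum_{\emptyset\neq H'\subsetneq H}F_{H'}P_{H\setminus H'} .
\label{rec}
\end{equation}
The counterterm is $P^{-1}$, so the residue of $P$ gives the subtracted web, including all its commutator terms. In the conventions of ref.~\cite{FGHMW}, the contribution of $G$ to the anomalous dimension is, up to the symmetry factor,
\begin{equation}
\Gamma_G=-\Big(\frac{\alpha_s}{2\pi}\Big)^n\Big(\prod_e\cot\phi_e\Big)\langle\gamma_G\rangle,
\qquad \gamma=N\Res_{\eta=0}P .
\label{Gamma}
\end{equation}
We now justify this formula, and show that already at fixed parameters
\begin{equation}
\frac{\partial P}{\partial b_e}=0,\qquad \eta\,NP=\gamma P .
\label{RG}
\end{equation}

Let $\mathbf s$ be the integrand of (\ref{S}), and $\mathbf s''$ the part of it containing $e$, with $\theta(b_e-u_e)$ omitted. The factors in a nonzero product involve disjoint sets of variables, so integration respects products and inverses. Hence $K_e=(\partial S/\partial b_e)S^{-1}$ is the integral of $\mathbf s''\mathbf s^{-1}$ at $u_e=b_e$. Consider its part with gluon set $H$, discarding all other gluons, and let $\mu$ bound the moduli of the parameters. Each attachment of a gluon $f$ lies within $3\mu/2$ of $u_f$.

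Suppose that two consecutive values among the $u_f\leq u_e$ differ by more than $3\mu$. The gluons below this gap then lie inside all the others, so
\[
\mathbf s=\mathbf s_{\rm out}\mathbf s_{\rm in},\qquad
\mathbf s''=\mathbf s''_{\rm out}\mathbf s_{\rm in}.
\]
The inner gluons cancel from $\mathbf s''\mathbf s^{-1}$, whose $H$ part therefore vanishes. Since also $u_f<b_f$, the integration is confined to $|u_f|\leq(3n+1)\mu$. Thus $K_e$ is entire in $\eta$, and bounded by $a(1+\mu)^ne^{a|\eta|\mu}$ with $a$ depending only on $G$.

It follows that changing $b_e$ multiplies $S$ on the left by a regular factor. By uniqueness, $P$ is unchanged. Next, translating all the $b_e$ together gives $\eta NS=KS$, where $K=\sum_eK_e$. Therefore
\[
\eta(NP)P^{-1}=F^{-1}KF-\eta F^{-1}NF .
\]
The left side is a polynomial in $1/\eta$ and the right side is regular, so both equal the constant $\gamma$. This proves (\ref{RG}).

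Solving $\eta NS=KS$ recursively shows that $\eta^nS$ is entire, with a bound of the same type at small $|\eta|$. The parameters have exponentially decaying distributions, so $\langle\cdot\rangle$ commutes with the Laurent expansion, and $\langle S\rangle=\langle F\rangle\langle P\rangle$. Finally, the factor $e^\lambda$ in (\ref{prop}) replaces $P$ by $e^{\lambda N}P$. By (\ref{RG}),
\[
\partial_\lambda(e^{\lambda N}P)=\eta^{-1}(e^{\lambda N}\gamma)(e^{\lambda N}P).
\]
Integrating this up to $\lambda={\cal O}(\eta)$ produces only a regular factor on the left. This establishes (\ref{Gamma}).

\section{Factorisation across bridges}
\label{sec:bridge}

A {\it closed trail} $T$ is a closed walk in $G$ that uses no edge twice. Let $Y_T=\sum_{e\in T}\pm y_e$, where the sign records the direction in which $e$ is traversed. We claim that {\it $\gamma_G$ is a polynomial in the $y_e$ and $h_e$ on each connected region where no $Y_T$ vanishes.}

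The coefficient of a diagram in (\ref{S}) is an integral over a polyhedron. This polyhedron is defined by one inequality for each pair of consecutive attachments on a line, and by the inequalities $u_f\leq b_f$. Draw an auxiliary graph with a node for each gluon and one extra root node. Each inequality of the first kind links two gluons, and each of the second kind links a gluon to the root. Suppose that all the inequalities around a circuit of this graph are saturated, and add the resulting equations so that the $u_f$ cancel.

If the circuit contains the root, this fixes a difference $b_f-b_{f'}$ in terms of $y$ and $h$. We can exclude that by choosing $b$ generically, as (\ref{RG}) permits. If the circuit avoids the root, each of its gluons contributes $0$ or $\pm y_f$, according to whether its two links lie on the same line or on different lines. The gluons of the second type form a closed trail $T$. This trail is not empty, because the links on any one line form a path. We obtain $Y_T=0$, which is also excluded.

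The inequalities saturated at any point therefore form a forest, and are linearly independent. So the polyhedron is empty or simple, and its combinatorial type is stable under small changes of the parameters. Its vertices $v$ move linearly, and the edge directions $w_{v,k}$ at each vertex stay fixed. For a simple polyhedron containing no straight line, Brion's formula~\cite{Brion} states that
\[
\int e^{\xi\cdot u}\,du=\sum_v e^{\xi\cdot v}\,
\frac{|\det(w_{v,1},w_{v,2},\ldots)|}{\prod_k(-\xi\cdot w_{v,k})}
\]
for generic $\xi$ in the domain of convergence. Put $\xi_f=\eta(1+\delta\,\xi'_f)$ with $\xi'$ generic, and take the coefficient of $\delta^0$. Every Laurent coefficient in $\eta$ is then locally a polynomial in the parameters. By (\ref{rec}) the same holds for $\gamma_G$. A function that is locally polynomial on a connected open set is a polynomial there, so the claim follows.

A closed trail cannot cross a bridge, and thus lies within one cluster. Each of the finitely many regions is therefore a product of regions for the separate clusters, with no condition on the bridges. The integral of a monomial over such a region is a product of cluster integrals and functions (\ref{M}). This proves result I.

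For trees one can be fully explicit. Choose numbers $c_i$ such that $c_j-c_i=y_e$ whenever $e$ has its $s$ end on line $i$ and its $t$ end on line $j$. After shifting the coordinate on each line $i$ by $c_i$, both ends of $e$ lie at $u_e-d_e$, where $d_e=h_e-\frac12(c_i+c_j)$. With $b_e=d_e$, eq.~(\ref{S}) is the ordered exponential of a fixed element times a scalar function, so
\begin{equation}
S=\exp\Big[\frac1\eta\sum_e e^{\eta d_e}\,t_e\Big].
\end{equation}
Together with (\ref{rec}), this determines every tree web by algebra alone. For two gluons with their $s$ ends on a common line it gives $\gamma_G=(d_e-d_f)[t_f,t_e]$, with $d=h-y/2$. This reproduces the known combination $M_{1,0,0}(\alpha_e)M_{0,0,0}(\alpha_f)-(e\leftrightarrow f)$ of the $(1,2,1)$ web~\cite{Gardi,FGHMW}.

\section{Cycles and a four-loop counterexample}
\label{sec:cycle}

Let gluon $i$ run from line $i$ to line $i+1$, with labels taken modulo $n$. Let $\Delta_i$ be the logarithmic position of gluon $i$ on line $i$, minus that of gluon $i-1$. Then $\sum_i\Delta_i=\sum_iy_i\equiv Y$.

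The diagram with all $\Delta_i>0$ is the {\it Escher staircase}~\cite{GLSW}. In its integral, change variables to $u_1$ and $n-1$ of the $\Delta_i$, with unit Jacobian. The $u_1$ integral gives $(1+{\cal O}(\eta))/(n\eta)$, and the $\Delta_i$ fill a simplex. Hence
\begin{equation}
{\cal F}_{\rm stair}=\frac1{n\eta}\,\theta(Y)\frac{Y^{n-1}}{(n-1)!}+{\cal O}(\eta^0),
\label{stair}
\end{equation}
as found in ref.~\cite{FGHMW}.

To obtain the whole web, let $a_i$ and $a_i'$ denote the attachments of gluons $i$ and $i-1$ on line $i$. The ordering on that line can be written as
\[
\theta(\Delta_i)\,a_ia_i'+\theta(-\Delta_i)\,a_i'a_i=a_i'a_i+\theta(\Delta_i)\,[a_i,a_i'] .
\]
Multiplying over the lines gives $S=\tilde S+{\cal F}_{\rm stair}{\cal W}$, where ${\cal W}=\prod_i[a_i,a_i']$. Every term of $\tilde S$, including those with fewer gluons, lacks at least one of the $n$ step functions. Its auxiliary graph has no circuit avoiding the root. By the argument of section~\ref{sec:bridge}, its Laurent coefficients are polynomial near any $(y,h)$, for generic $b$. Since ${\cal W}$ contains all the gluons, it does not enter the sum in (\ref{rec}). We conclude that
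\begin{equation}
\gamma_G=\theta(Y)\frac{Y^{n-1}}{(n-1)!}\,{\cal W}+\text{a polynomial in the $y_e$ and $h_e$}.
\label{cycle}
\end{equation}

The polynomial integrates to products of the functions (\ref{M}). For odd $n$ so does the first term, because the measure is even under $y\to-y$, which allows $\theta(Y)$ to be replaced by $\frac12$. This proves the conjectures for odd cycles. For even $n$, the same reflection leaves $\frac12|Y|^{n-1}$.

To analyse this term, we use $\int e^{zy}d\nu=2\pi\sin(z\phi)/\sin(\pi z)$, valid for $|{\rm Re}\,z|<1$. For a cycle of $k\geq2$ gluons and $m\geq2$, define
\begin{equation}
A_{k,m}=\int\prod_{e=1}^kd\nu_e\;\theta(Y)\frac{Y^{m-1}}{(m-1)!}
=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i\,z^m}
\prod_{e=1}^k\frac{2\pi\sin z\phi_e}{\sin\pi z}.
\label{A}
\end{equation}
For even $m$, differentiating $m$ times with respect to $\phi_1$ removes the pole at $z=0$. Moving the contour to $z=i\omega$ then gives
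\[
(-1)^{m/2}\frac{\partial^mA_{k,m}}{\partial\phi_1^m}
=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\prod_{e=1}^k\frac{2\pi\sinh\omega\phi_e}{\sinh\pi\omega}.
\]
Fix $\phi_3,\ldots,\phi_k$, and let $\phi_1$ and $\phi_2$ each run over $r$ distinct values $\varphi_1,\ldots,\varphi_r$ in $(0,\pi)$. The right side is the Gram matrix of the linearly independent functions $\sinh\omega\varphi_j$ with respect to a positive weight. It has rank $r$, and $r$ is arbitrary. Therefore:
\begin{equation}
\text{\it for even $m$, the functions $\phi_1\mapsto A_{k,m}$ span an infinite-dimensional space.}
\label{rank}
\end{equation}
For a function that factorises, this space is finite-dimensional. Hence $A_{n,n}$ does not factorise for even $n$.

Its colour factor is
\[
C({\cal W})={\rm tr}\big(T_A^{c_1}\cdots T_A^{c_n}\big)\,T_1^{c_1}\cdots T_n^{c_n},
\]
where $T_A$ are the adjoint generators. For even $n$ the trace tensor is nonzero, since ${\rm tr}\,(v\cdot T_A)^n>0$ for real $v\neq0$. The generators of a nontrivial representation of a simple Lie algebra are linearly independent, so $C({\cal W})$ is a nonzero operator. The failure of factorisation thus survives the colour algebra.

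At four loops, expanding the sines in (\ref{A}) gives
\begin{equation}
\Gamma_{(2,2,2,2)}=-\Big(\frac{\alpha_s}{2\pi}\Big)^4\Big(\prod_{e=1}^4\cot\phi_e\Big)\,C({\cal W})
\sum_{\sigma_e=\pm1}\sigma_1\sigma_2\sigma_3\sigma_4\,
L\big(\alpha_1^{\sigma_1}\alpha_2^{\sigma_2}\alpha_3^{\sigma_3}\alpha_4^{\sigma_4}\big)+\ldots,
\label{box}
\end{equation}
where the omitted terms obey all three conjectures, and
\[
L(x)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i}\,\frac{x^z}{z^4}\,\frac{\pi^4}{\sin^4\pi z}.
\]
This is analytic in $\ell=\log x$ for $|{\rm Im}\,\ell|<4\pi$, and in (\ref{box}) it is evaluated at $\ell=i\sum_e\sigma_e\phi_e$. For $0<x<1$, summing the residues at $z=1,2,\ldots$ yields
\begin{equation}
L(x)=20\Li_7(x)-10\,\ell\Li_6(x)+\Big(2\ell^2+\frac{8\pi^2}3\Big)\Li_5(x)
-\frac{\ell(\ell^2+4\pi^2)}6\Li_4(x).
\end{equation}
It satisfies $\partial_\ell^4L=-\frac16\ell(\ell^2+4\pi^2)\,x/(1-x)$, and its symbol is
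\[
x\otimes x\otimes x\otimes(1-x)\otimes x\otimes x\otimes x .
\]
In (\ref{box}), the terms with signs $\sigma$ and $-\sigma$ contribute equally to the letter $1-x$. The web therefore contains the eight new letters $1-\alpha_1\alpha_2^{\pm1}\alpha_3^{\pm1}\alpha_4^{\pm1}$. This completes the proof of result II. Four loops is the lowest order at which factorisation fails: a web with at most three gluons is either a triangle or has only two-line clusters.

Ref.~\cite{FGHMW} deduced from (\ref{stair}) that one colour structure of the cycle webs has a vanishing coefficient for every $n$. There is indeed a cancellation for every $n$, since the staircase and its mirror image have equal integrals and their difference vanishes. However, these diagrams enter ${\cal W}$ with relative sign $(-1)^n$, so for even $n$ the step function accompanies their sum. If the vanishing statement is read as applying to ${\cal W}$ at even $n$, our result disagrees with it. We therefore give two checks.

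First, a staircase is not a product of smaller diagrams. Its colour factor occurs in no commutator subtraction and in no other row of $R$; the latter fact was noted in ref.~\cite{GLSW}. Its coefficient in $\langle\gamma_G\rangle$ is thus $A_{n,n}$ directly from (\ref{stair}), without using section~\ref{sec:bridge}.

Second, eq.~(\ref{cycle}) also applies at $n=2$. There the polynomial averages to zero, the symmetry factor is $\frac12$, and $C({\cal W})=-C_FC_A$ for a singlet quark pair. With $\alpha=e^{-\chi}$, the residues in (\ref{A}) give
\[
\Big(\frac{\alpha_s}\pi\Big)^2\frac{C_FC_A}2\coth^2\!\chi\,
\Big[\Li_3(e^{-2\chi})+\chi\Li_2(e^{-2\chi})-\zeta_3+\frac{\pi^2}6\chi+\frac{\chi^3}3\Big].
\]
This is the known, nonzero $\coth^2\chi$ term of the two-loop cusp anomalous dimension~\cite{KR}.

\section{Classifying webs without repeated exchanges}

Results I and II give one direction of result III. For the other, let $G$ have no repeated edges and be neither a tree nor an odd cycle. We will find a diagram whose coefficient does not factorise.

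If $G$ contains an even cycle, call it $B$. Otherwise let $B$ consist of an odd cycle and one further gluon touching it. This gluon has only one end on the cycle, since a chord of an odd cycle would create an even one. In both cases $B$ has an even number $m$ of gluons. Let $k$ be the length of its cycle.

Let $D_B$ be the staircase on this cycle, with the extra gluon, if present, inserted between the two attachments on its line. Its $m$ gaps are positive and sum to $Y$. Each gluon of $D_B$ has an attachment inside one of the next gluon, cyclically. Hence, whenever a diagram containing $D_B$ is written as a product, all of $B$ lies in a single factor. Equation~(\ref{rec}) and the calculation leading to (\ref{stair}) now show that
\begin{equation}
\text{the coefficient of $D_B$ in $\gamma_B$ is}\quad\theta(Y)\frac{Y^{m-1}}{(m-1)!}.
\label{block}
\end{equation}
If $B=G$, the result follows from (\ref{rank}).

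Otherwise, choose a gluon $e\notin B$. We need the dependence of $\gamma$ on $h_e$. Split each quantity as $X=X'+X''$, where $X''$ contains $e$, and put
\[
Q=P''P'^{-1}=\sum_{j\geq1}Q_j\eta^{-j}.
\]
From $S=FP$ we have $F'^{-1}S''P'^{-1}=F'^{-1}F''+Q$, so $Q$ is the pole part of the left side. Increasing $h_e$ and $b_e$ by $a$ multiplies $S''$ by $e^{\eta a}$, and hence replaces $Q_1$ by $\sum_ja^jQ_{j+1}/j!$. Meanwhile, (\ref{RG}) gives $\eta NQ=\gamma''+[\gamma',Q]$, that is, $NQ_1=\gamma''$ and $NQ_{j+1}=[\gamma',Q_j]$. Combining these facts,
\begin{equation}
\gamma''=\sum_{j\geq0}\frac{h_e^j}{j!}\;N\big(N^{-1}{\rm ad}_{\gamma'}\big)^jN^{-1}\big(\gamma''|_{h_e=0}\big).
\label{shift}
\end{equation}

Put $p=n-m$. Since $G$ is connected, we can list $D_B$ and the $p$ single gluons outside $B$ as $X_0=t_e,X_1,\ldots,X_p$, so that each $X_j$ with $j>0$ shares a line with an earlier one. Consider the coefficient of
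\[
D=X_p\cdots X_1X_0
\]
in (\ref{shift}). The term with $h_e^j$ consists of products of $j+1$ nonempty factors, one of which must contain $B$. Thus $j\leq p$. For $j=p$, the factors must be $\gamma_B$ and single gluons $t_f$. They occur in nested commutators $[\,\cdot\,,[\ldots,[\,\cdot\,,t_e]]]$ with positive coefficients.

Of the $X_j$, only $t_e$ can be removed from the right of $D$, because every other one lies outside an earlier one on some line. Each nested commutator contains exactly one word ending in $t_e$, and that word has a plus sign. No cancellation is possible, and our chosen ordering does contribute. By (\ref{block}), the coefficient of $D$ in $\gamma_G$ is therefore
\begin{equation}
c\,h_e^p\,\theta(Y)\frac{Y^{m-1}}{(m-1)!}+\text{lower powers of $h_e$},\qquad c>0,
\label{top}
\end{equation}
where the lower powers have piecewise polynomial coefficients.

It remains to isolate the first term after integration. Let $\phi_e=\pi-\delta$; no other gluon has this angle. With $\zeta=\sinh(y_e/2)/\sin(\delta/2)$, we have
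\[
h_e=\log\big(2\sin\tfrac\delta2\big)+\tfrac12\log(1+\zeta^2),\qquad
d\nu_e=\frac{2\cos(\delta/2)}{\cosh(y_e/2)}\,\frac{d\zeta}{1+\zeta^2}.
\]
As $\delta\to0$, it follows that $\int d\nu_e\,h_e^p\sim2\pi\log^p\delta$, and that $\int d\nu_e\,|h_e|^j(1+|y_e|)^q={\cal O}(|\log\delta|^j)$ for any $q$. The average of (\ref{top}), divided by $\log^p\delta$, thus tends to
\[
2\pi c\,A_{k,m}\prod_f2\phi_f ,
\]
where $f$ runs over the gluons other than $e$ that are not on the cycle. If the coefficient of $D$ factorised, its dependence on the cycle angle $\phi_1$ would lie in a fixed finite-dimensional space of functions. Such a space is closed under pointwise limits, which contradicts (\ref{rank}). This proves result III.

\section{Conclusion}

In summary, subtracted MGEWs factorise at all orders over the clusters and bridges of their graphs. The conjectured factorisation into single angles holds for trees and odd cycles, and for no other web without repeated exchanges. It first fails at four loops, where eq.~(\ref{box}) gives the new functions for the $(2,2,2,2)$ web.

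Three questions are left open. With repeated exchanges, we have shown that factorisation holds when every cluster involves just two lines, but have not classified the remaining cases. For graphs other than cycles, result III does not exclude cancellations caused by relations among the colour factors of a particular gauge group. Finally, we have not determined whether the new letters survive in the sum with webs containing gluon self-interactions. An ansatz for the massive four-loop soft anomalous dimension must either include these letters or account for their cancellation.

\end{document}
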